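# Entanglement of low-energy excitations in an interacting quantum gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conformal field theory (CFT) predicts that a low-lying excitation of a critical system changes the entanglement of an interval by a universal amount. For interacting systems this prediction has rested on field-theory arguments and numerical checks. We prove it for the Calogero–Sutherland model at every coupling. The proof covers intervals of any macroscopic size and all low-lying eigenstates, primary or descendant, that have the particle number of the ground state. The integer Rényi entropies are governed by $2n$-point amplitudes of the free boson. The von Neumann entropy is obtained without replicas or analytic continuation, by writing its excess as a difference of two Holevo quantities.

---

Entanglement is one of the sharpest probes of the long-distance physics of a many-body system. For a pure state with reduced density matrix $\rho$ in a region $A$, it is measured by the Rényi entropies $S_n=(1-n)^{-1}\ln {\rm tr}\,\rho^n$ and by the von Neumann entropy $S_1$. When $A$ is a fraction $x$ of a critical ring of size $N$, CFT predicts that the ground-state entropy grows as $\frac c6(1+\frac1n)\ln(N\sin\pi x)$ [1].

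Alcaraz, Ibáñez Berganza and Sierra [2] extended this picture to primary excited states. They identified the ratio of ${\rm tr}\,\rho^n$ to its ground-state value with a $2n$-point correlator. Their formula was generalized to descendants in [3] and to pairs of different states in [4]. The von Neumann entropy requires a continuation in $n$, which has been carried out for special states [5] and in short-interval expansions [6]. Its relation to relative entropy was developed in [7].

All these derivations start from the continuum theory. To our knowledge, the result has only been tested numerically in interacting microscopic models, for instance in $XXZ$ chains of up to 30 sites [2]. Convergence of energies and correlation functions does not settle the matter. The quantity sought is a finite difference of two divergent entropies, and the Rényi traces are carried by a vanishingly small part of $\rho$.

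In this letter we derive the prediction from the wave functions of the Calogero–Sutherland (CS) model [8]. This is an interacting Luttinger liquid whose Luttinger parameter takes every positive value. The identification of its eigenstates with free-boson states is well known [9], and its entanglement between groups of particles was studied in [10]. We prove that the excess of spatial entanglement converges to the CFT value, for every integer Rényi index and for the von Neumann entropy. Both proofs rest on displacing the particles by distances of order $1/N$.

**The CS model and the free boson.** Consider $N$ bosons at the points $z_i=e^{i\theta_i}$, with

$$H=-\sum_i\partial_{\theta_i}^2+\sum_{i<j}\frac{g(g-1)}{2\sin^2[(\theta_i-\theta_j)/2]},\qquad g>0 .$$

The ground state is $\Psi_0\propto\prod_{i<j}|z_i-z_j|^g$. The eigenstates are $P_\lambda(z)\Psi_0$, where $P_\lambda$ is the Jack polynomial of parameter $1/g$ [11] and $\lambda_1\ge\dots\ge\lambda_N$ are integers. The low-lying ones have

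$$\lambda=(m+\mu_1,m+\mu_2,\dots,m,\dots,m-\nu_2,m-\nu_1), \tag{1}$$

with an integer $m$ and partitions $\mu,\nu$ that do not depend on $N$. The integer $m$ only supplies the product of one-particle phases $(z_1\cdots z_N)^m$. This changes no entropy, so we set $m=0$.

We take $A=[0,2\pi x]$ and call its complement $B$. A wave function is regarded as a kernel in the unordered configurations of $A$ and of $B$. The reduced density matrices of the excited and ground states are $\rho$ and $\rho_0$. Constants $C$ are independent of $N$.

For functions on the circle let $\langle f,v\rangle=\sum_k|k|\hat f_k\hat v_{-k}$. Let $\tilde v$ be the conjugate function, with Fourier coefficients $-i\,{\rm sgn}(k)\hat v_k$. A configuration is described by its height function

$$h(\theta)=\#\{i:0\le\theta_i<\theta\}-\frac{N\theta}{2\pi},$$

or by the linear statistics

$$X_f=-\int f'h\,d\theta=\sum_{k\ne0}\hat f_k\,p_k,\qquad p_k=\sum_iz_i^k .$$

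In the free boson theory, $h$ is a Gaussian field with weight $e^{-2\pi^2g\langle h,h\rangle}$. Its square-integrable functions form the Fock space $\mathcal F$, and the vacuum is the function $1$. In terms of the two families of oscillators, $p_k=(a_{-k}+\bar a_k)/\sqrt g$. We attach to (1) the normalized state

$$|\Upsilon\rangle\propto P_\mu(a_{-k}/\sqrt g)\,P_\nu(\bar a_{-k}/\sqrt g)\,|0\rangle , \tag{2}$$

where the Jack functions are written in power sums. It is a polynomial $\Upsilon[h]$ in the $p_k$.

To define the CFT prediction for $S_n$, take $2n$ unit discs labelled by $a\in\mathbb Z_{2n}$. Glue disc $2j$ to disc $2j-1$ along $A$, and to disc $2j+1$ along $B$. The resulting replica surface $\Sigma$ is a sphere. Call a family $(h_a)$ of functions on the circle *glued* if neighbours agree on their common arc. Integrating out the interiors of the discs leaves the Gaussian weight $\exp(-\pi^2g\sum_a\langle h_a,h_a\rangle)$ on glued families. The path integral of [2,3] then reads

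$$F^{(n)}_\Upsilon(x)=\Big\langle\prod_{j=1}^{n}\Upsilon[h_{2j}]\,\overline{\Upsilon[h_{2j+1}]}\Big\rangle_\Sigma . \tag{3}$$

This is the correlator of $2n$ operators placed at the centres of the discs.

The cutoff-free form of the excess von Neumann entropy is [12,7]

$$s_\Upsilon(x)=\langle K\rangle_\Upsilon-S(\Upsilon\|0),\qquad \langle K\rangle_\Upsilon=2(|\mu|+|\nu|)(1-\pi x\cot\pi x). \tag{4}$$

Here $K$ is the vacuum modular Hamiltonian of $A$, with its vacuum value subtracted. The relative entropy $S(\cdot\|\cdot)$ is Araki's, on the algebra $\mathcal M_A$ generated by the two currents in $A$. We shall show that (3) and (4) are the large-$N$ limits in the CS model.

**Microscopic displacements.** Let $E$ denote the average with respect to $\Psi_0^2$. Put $D=\sup h-\inf h$, so that $D\ge1$ and $|X_f|\le D\int|f'|$. We have $\pi h(\theta)=y(\theta)-y(0)$, where

$$y(\theta)=\tfrac12\sum_i\big[((\theta_i-\theta)\bmod 2\pi)-\pi\big].$$

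For real $t$, the Morris integral [13] gives

$$E\,e^{ty(\theta)}=\prod_{j=0}^{N-1}\frac{\Gamma(1+gj)^2}{|\Gamma(1+gj+it/2)|^2}\le N^{C_t}.$$

Between neighbouring points of a grid of spacing $2\pi/N$, the function $h$ can drop by at most 1. A union bound over the grid therefore yields

$$E\,e^{tD}\le N^{C_t}\qquad\text{for every }t>0 . \tag{5}$$

We call a configuration *good* if $D\le T:=\ln^4N$.

Now move every particle by $\phi(\theta)=\theta+v(\theta)/N$, with $v$ smooth and real and $|v'|\le N/2$. This changes $D$ by at most $\|v\|_\infty/\pi$. Moreover,

$$\prod_i\phi'(\theta_i)^{1/2}\,\frac{\Psi_0(\phi\theta)}{\Psi_0(\theta)}=\exp\Big[-\frac g2X_{\tilde v}-\frac g4\langle v,v\rangle+O\Big(\frac{(1+\|v\|_{C^3})^3D^2}{N}\Big)\Big]. \tag{6}$$

Indeed, the logarithm of the left side equals

$$\frac g2\sum_{i,j}k(\theta_i,\theta_j)+\frac{1-g}2\sum_i\ln\phi'(\theta_i),\qquad k(\theta,\theta')=\ln\frac{\sin[(\phi\theta-\phi\theta')/2]}{\sin[(\theta-\theta')/2]} .$$

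Taylor expansion gives $k=k_1/N+k_2/N^2+O(\|v'\|_\infty^3/N^3)$, with

$$k_1=\frac{v(\theta)-v(\theta')}{2}\cot\frac{\theta-\theta'}2,\qquad k_2=-\frac{[v(\theta)-v(\theta')]^2}{8\sin^2[(\theta-\theta')/2]} .$$

The average of $k_1$ over $\theta'$ is $-\tilde v(\theta)/2$. The average of $k_2$ over both variables is $-\langle v,v\rangle/2$. Write the particle density as $N/2\pi+h'$. These two averages give the displayed terms of (6), and integration by parts bounds all the others.

Square (6) for $\tilde v=-(f-\hat f_0)/g$ and integrate over good configurations. The remaining configurations are negligible by (5). This is Johansson's change-of-variables argument [14], and it gives his central limit theorem for smooth real $f$:

$$E\,e^{X_f}\to e^{\langle f,f\rangle/2g}. \tag{7}$$

Let $\mathcal E$ be the span of the products of a polynomial in smooth linear statistics with the exponential of a smooth complex linear statistic. By (7), for $G,G'\in\mathcal E$ the scalar product of $G\Psi_0$ and $G'\Psi_0$ tends to that of $G$ and $G'$ in $\mathcal F$. All moments of $G$ stay bounded.

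For smooth real $\alpha=(v,u)$, define unitaries on the $N$-particle space and on $\mathcal F$ by

$$U_\alpha\Psi=e^{iX_u}\prod_i\phi'(\theta_i)^{1/2}\,\Psi(\phi\theta),\qquad W_\alpha G=e^{iX_u-\frac g2X_{\tilde v}-\frac g4\langle v,v\rangle}\,G\big(X_f+\langle f,\tilde v\rangle\big).$$

Up to a phase, $W_\alpha$ is the Weyl operator of the two currents, with test functions $u/\sqrt g\pm\sqrt g\,v/2$. The $W_\alpha$ with $\alpha$ supported inside $A$ generate $\mathcal M_A$. For such $\alpha$, the operator $U_\alpha$ acts only on the particles in $A$.

The displacement shifts $X_f$ by $\langle f,\tilde v\rangle+O(D/N)$. Using (6) on good configurations and (5) on the rest, we find for $G\in\mathcal E$

$$\|U_\alpha(G\Psi_0)-(W_\alpha G)\Psi_0\|=O(N^{-1/2}). \tag{8}$$

By unitarity the same holds for $U_\alpha^*$ and $W_\alpha^*$. These estimates, and those below, are uniform on compact finite-dimensional families of $\alpha$ and $G$.

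Finally, we identify the eigenstates. Let $\mathcal V$ be the span of the products $p_{k_1}\cdots p_{k_r}$ whose indices sum to $|\mu|-|\nu|$ and whose positive indices sum to less than $|\mu|$. Add to $\mathcal V$ the products $m_{\mu'}(z)\,m_{\nu'}(\bar z)$ of monomial symmetric functions with $\mu'\le\mu$ and $\nu'\le\nu$ in dominance order. Jack polynomials are triangular and mutually orthogonal. Hence, for large $N$, $P_\lambda$ spans the line in this space that is orthogonal to $\mathcal V$ and to all the added products except $m_\mu(z)m_\nu(\bar z)$.

As spaces of polynomials in the $p_k$, these spaces do not depend on $N$. Their Gram matrices converge to the nondegenerate ones of $\mathcal F$. In $\mathcal F$, orthogonality to $\mathcal V$ is normal ordering, and the oscillator scalar product is the Jack scalar product. The limiting line is therefore (2). So the eigenstate is proportional to $\Upsilon_N\Psi_0$, where $\Upsilon_N$ is a polynomial of bounded degree in $p_{\pm1},\dots,p_{\pm L}$, with $L$ fixed. We normalize it in $\mathcal F$ and choose its phase so that $\Upsilon_N\to\Upsilon$.

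**A bound on the Schmidt spectrum.** Let $I$ be an arc of length $\ell$, let $d_j$ be the distance of particle $j$ from $I$, and let $M$ be large. Call a configuration *regular* if

- $I$ contains at most $M$ particles,
- none of these lies within $\ell/M$ of an end of $I$, and
- $\sum_{j\notin I}\min(1,\ell/d_j)\le M$.

We claim that, pointwise,

$$\Psi_0\,1_{\rm reg}=\big(1+O(1/M)\big)\sum_\kappa\xi_\kappa\otimes\eta_\kappa , \tag{9}$$

with at most $\exp(C\ln^3M)$ terms. Here $\xi_\kappa\ge0$ depends only on the particles inside $I$, and $\eta_\kappa\ge0$ only on those outside.

The proof is a multipole expansion, as in [15]. Divide the allowed part of $I$ into $O(\ln M)$ cells, each of length at most a quarter of its distance from the complement of $I$. For $z_i$ in a cell of length $r$ and centre $\zeta$, and for $z_j$ outside $I$,

$$\ln|z_j-z_i|=\ln|z_j-\zeta|-{\rm Re}\sum_{k\ge1}\frac{t_j^k}{k}\Big(\frac{z_i-\zeta}{r}\Big)^k,\qquad t_j=\frac r{z_j-\zeta}.$$

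Here $|t_j|\le1/2$ and $\sum_j|t_j|\le CM$.

Let the label $\kappa$ record, for each cell, its number of particles and the sums $\sum_i((z_i-\zeta)/r)^k$ for $k\le5\ln M$, rounded to accuracy $M^{-3}$. There are at most $\exp(C\ln^3M)$ labels. Two inner configurations with the same label give values of $\sum_{i\in I,\,j\notin I}\ln|z_i-z_j|$ that differ by $O(1/M)$. Replacing this sum by its value at one representative of each label proves (9).

Now take $M\ge N$. Only the condition at the ends can fail, and by rotation invariance it fails with probability at most $2N/M$. Multiplication by $G\in\mathcal E$ is a sum of boundedly many product operators, and $E|G|^4$ is bounded. Thus $G\Psi_0$ lies within $C(N/M)^{1/4}$ of a vector of Schmidt rank at most $\exp(C\ln^3M)$. For any arc, the decreasing eigenvalues of its reduced density matrix therefore obey

$$\sum_{i>\exp(C\ln^3M)}\rho_i\le C\,(N/M)^{1/2}. \tag{10}$$

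Cut the spectrum into blocks at $M=N^2,N^3,\dots$. By (10), the blocks after the first contribute $o(1)$ to $S_1$. Hence, for $n\ge1$,

$$S_n\le S_1\le C\ln^3N . \tag{11}$$

Fannes' inequality in the first block also gives a continuity property. If two unit vectors obey (10) and are $O(N^{-1/2})$ apart, their entropies $S_1$ differ by $o(1)$.

**Rényi entropies.** Fix an integer $n\ge2$. The trace $Z(x)={\rm tr}\,\rho_0^n$ is the integral of $\prod_a\Psi_0(\theta^{(a)})$ over $2n$ configurations, or sheets, whose height functions are glued. Let $E_n$ be the average in this positive measure, normalized to one. Then

$$\frac{{\rm tr}\,\rho^n}{{\rm tr}\,\rho_0^n}=\frac{E_n\prod_j\Upsilon_N[h_{2j}]\,\overline{\Upsilon_N[h_{2j+1}]}}{(E|\Upsilon_N|^2)^n}, \tag{12}$$

so we need the joint law of the $h_a$.

The quantity $Z(x)^{1/2n}$ is the Schatten $2n$-norm $\|\Psi_0\|_x$ of the kernel. Hölder's inequality gives $Z\,E_ne^{tD_a}\le(E\,e^{2tD})^{1/2}$. By (5) and (11), it follows that $E_ne^{tD_a}\le\exp(C_t\ln^3N)$. The event that some sheet has $D_a>T/2$ is therefore negligible, even when weighted by $e^{t\max_aD_a}$. From now on, "good" refers to all sheets at once.

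Let $(v_a)$ be a glued family of smooth functions with $\|v_a\|_\infty\le\ln N$ and $\|v_a\|_{C^3}\le N^{3/10}\ln N$. They take common values at the ends of $A$. Displacing sheet $a$ by $v_a$ maps the configurations glued along $A$ onto those glued along an arc of relative length

$$x'=x+\frac{v_a(2\pi x)-v_a(0)}{2\pi N}.$$

Each particle belongs to two sheets, and each of them supplies the square root of its Jacobian. Equation (6) then gives, uniformly,

$$E_n\Big[e^{-\frac g2\sum_aX_{\tilde v_a}}\,1_{\rm good}\Big]=\frac{Z(x')}{Z(x)}\exp\Big[\frac g4\sum_a\langle v_a,v_a\rangle+o(1)\Big]. \tag{13}$$

The main task is to remove the factor $Z(x')/Z(x)$. We first bound it roughly and then improve the bound by convexity.

Suppose that $2\pi|x'-x|\le N^{-1}\ln N$. Let $I$ be the short arc between $2\pi x$ and $2\pi x'$, and take $M=T^3$. In a good sheet, $I$ contains at most $2T$ particles, and $\sum_{j\notin I}\min(1,\ell/d_j)\le CT$.

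Contract the particles in every copy of $I$ towards its centre by the factor $1-2/M$. This map is injective and makes all good sheets regular. The distance between two inner particles decreases by a relative amount $O(1/M)$. The distance between an inner particle and the outer particle $j$ decreases by a relative amount at most $C\min(1,\ell/d_j)/M$. The weight, Jacobian included, is thus multiplied by at least $e^{-CT^2/M}=1-o(1)$. Hence all sheets are regular with $E_n$-probability at least $1/2$.

A Schatten norm of even order is monotone on nonnegative kernels. The norm of $\xi_\kappa\otimes\eta_\kappa$ does not depend on which side of the cut contains $I$. By (9),

$$\|\Psi_0\|_x\le C\sum_\kappa\|\xi_\kappa\otimes\eta_\kappa\|_x=C\sum_\kappa\|\xi_\kappa\otimes\eta_\kappa\|_{x'}\le e^{C\ln^3M}\,\|\Psi_0\|_{x'} .$$

Exchanging $x$ and $x'$, we obtain

$$|\ln Z(x')-\ln Z(x)|\le C(\ln\ln N)^3 . \tag{14}$$

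Next we use a logarithmic profile, as in the Mermin–Wagner argument [16]:

$$w(\theta)\propto\sum_{1\le k\le N^{1/10}}\frac{\cos k(\theta-2\pi x)}{k},\qquad w(2\pi x)-w(0)=1 .$$

It satisfies $\|w\|_\infty\le C$, $\|w\|_{C^3}\le CN^{3/10}$ and $\langle w,w\rangle\le C/\ln N$. Put $v_a=sw$ in (13), with $|s|\le\sqrt{\ln N}$. The logarithm of the left side is a convex function of $s$. By (13) and (14), its absolute value is at most $C(\ln\ln N)^3$ on this whole range. Its slope at bounded $s$ is therefore $O((\ln\ln N)^3/\sqrt{\ln N})$. Substituting back in (13), we get

$$Z(x+s/2\pi N)/Z(x)\to1,\qquad\text{uniformly for bounded }s. \tag{15}$$

Now let $f_a$ be arbitrary real trigonometric polynomials. On disc $a$, with coordinate $re^{i\theta}$, consider the singular harmonic function

$$\sigma_a=\sum_{k\neq0}c_{a,k}\,(r^{|k|}-r^{-|k|})\,e^{ik\theta},$$

with coefficients chosen so that $\partial_r\sigma_a=(2/g)f_a'$ at $r=1$. Since $\Sigma$ is a sphere, there is a function $V$, the real part of a rational function, that has exactly these singularities at the centres. Its boundary values $v_a$ form a glued family.

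On disc $a$, the difference $V-\sigma_a$ is the harmonic extension of $v_a$. The outward derivative of $V$ is therefore $\tilde v_a'+(2/g)f_a'$. These derivatives cancel on each common arc. For every glued family $(h_a)$ it follows that

$$\sum_aX_{f_a}=-\frac g2\sum_aX_{\tilde v_a}=\pi g\sum_a\langle v_a,h_a\rangle . \tag{16}$$

The $v_a$ are not smooth at the ends of $A$. Near an end $\theta_*$, the function $V$ is analytic in the uniformizing coordinate, so

$$|\partial^j(v_a-v_a(\theta_*))|\le C|\theta-\theta_*|^{1/n-j}.$$

Subtract from $v_a$, at both ends, the function $v_a-v_a(\theta_*)$ times a smooth cutoff of width $\delta=N^{-1/10}$ that equals 1 near $\theta_*$. Call the subtracted part $r_a$. The family $(v_a-r_a)$ is smooth and glued, and it satisfies the hypotheses of (13).

The conjugation $v\mapsto\tilde v$ is bounded on $L^p$ for $p=2n/(2n-1)$. Hence

$$\|\tilde r_a'\|_1\le C\|r_a'\|_p\le C\delta^{1/2n}.$$

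So $X_{\tilde r_a}\to0$ uniformly on good configurations, and $\langle r_a,r_a\rangle\to0$. Equations (13), (15) and (16) now give

$$E_n\,e^{\sum_aX_{f_a}}\to\exp\Big[\frac g4\sum_a\langle v_a,v_a\rangle\Big].$$

Completing the square with the help of (16) shows that the right side equals $\langle e^{\sum_aX_{f_a}}\rangle_\Sigma$. Convergence of these Laplace transforms implies convergence of all joint moments of the $p_k$ on the $2n$ sheets. Thus (12) yields

$$\boxed{\ \lim_{N\to\infty}\frac{{\rm tr}\,\rho^n}{{\rm tr}\,\rho_0^n}=F^{(n)}_\Upsilon(x)\ } \tag{17}$$

**The von Neumann entropy.** We use the following standard properties of the relative entropy [17].

(i) Kosaki's formula expresses $S(\varphi\|\psi)$ as a supremum. Each term is a constant minus a finite combination of values $\varphi(b^*b)$ and $\psi(bb^*)$. The operators $b$ may be taken from any weakly dense unital $*$-algebra.

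(ii) $S(\varphi\|\psi)$ is norm continuous on pairs with $\varphi\le c\psi$, for fixed $c$. In particular, the mutual information with a finite-dimensional system is norm continuous.

(iii) For states $\varphi_\alpha$ with weights $q$, total weight $Q$ and mean $\bar\varphi$, Donald's identity reads

$$\int q\,S(\varphi_\alpha\|\psi)=\chi+Q\,S(\bar\varphi\|\psi),\qquad \chi=\int q\,S(\varphi_\alpha\|\bar\varphi).$$

The number $\chi$ is the Holevo quantity of the ensemble.

We also use that the current algebra is Möbius covariant, is Haag dual ($\mathcal M_A'=\mathcal M_B$), and has the split property [18].

First we show that Weyl operators do not change the entropy in the limit. The state $\Upsilon_N\Psi_0$ has definite momentum. Strong subadditivity [19] then makes its entropy a concave function of $x$. This function is nonnegative and bounded by (11), so its slope near our fixed $x$ is $O(\ln^3N)$.

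The entropy of $U_\alpha(\Upsilon_N\Psi_0)$ on $A$ equals that of $\Upsilon_N\Psi_0$ on $\phi(A)$. The length of $\phi(A)$ differs from that of $A$ by $O(1/N)$. By (8) and the continuity property following (11),

$$S_1[(W_\alpha\Upsilon_N)\Psi_0]=S_1^{\rm exc}+o(1),\qquad S_1[(W_\alpha1)\Psi_0]=S_1^{\rm gs}+o(1), \tag{18}$$

uniformly for $\alpha$ in compact finite-dimensional sets.

Next we construct two ensembles with the same mean. Let $\alpha\in\mathbb R^{4L}$ run over pairs of real trigonometric polynomials with modes $1,\dots,L$. Let $\Pi(\alpha)$ be the projector on the coherent state $W_\alpha1$. By Sudarshan's diagonal representation [20], the projector on $\Upsilon_N$ is a finite real combination $\mathcal P_N(\partial)\Pi|_{\alpha=0}$ of derivatives of $\Pi$. The coefficients of $\mathcal P_N$ converge as $N\to\infty$, and taking the trace gives $\mathcal P_N(0)=1$.

Conjugation by $W_\alpha$ translates the argument of $\Pi$. Choose a smooth probability density $q_0$ of compact support. Split $\mathcal P_N(-\partial)q_0=q_+-q_-$ into its positive and negative parts. Integration by parts gives

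$$\int q_0\,|W_\alpha\Upsilon_N\rangle\langle W_\alpha\Upsilon_N|\,d\alpha+\int q_-\Pi\,d\alpha=\int q_+\Pi\,d\alpha . \tag{19}$$

Call the two sides ensembles I and II. Both have total weight $Q=\int q_+=1+\int q_-$.

Equation (19) is a pointwise identity between kernels in the variables $p_k$. It therefore holds exactly for $N$ particles, once every vector is multiplied by $\Psi_0$. By (8) and the trace of (19), these vectors have norm $1+O(N^{-1/2})$. We absorb their squared norms into the weights, which is harmless by (11).

At finite $N$, the Holevo quantity on $A$ is $Q\,S_1(\bar\rho)-\int q\,S_1(\rho_\alpha)$. The mean $\bar\rho$ is the same for both ensembles. So (18) gives

$$S_1^{\rm exc}-S_1^{\rm gs}=\chi_N^{\rm II}-\chi_N^{\rm I}+o(1). \tag{20}$$

The divergent entropies have now cancelled. We show that each $\chi_N$ converges to the Holevo quantity $\chi$ of the limiting ensemble on $\mathcal M_A$.

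Divide each family of vectors in the ensemble into finitely many cells of diameter $\epsilon$ in $\alpha$. Let $Y$ be a register that records the cell. By (iii) and monotonicity, $\chi_N/Q$ exceeds the mutual information $I_N(Y:A)$ by a nonnegative amount. This amount is at most the largest entropy of the *global* mixture within one cell.

The vectors are entire functions of $\alpha$, and by (7) they are bounded on compact sets uniformly in $N$. By Taylor expansion, those of one cell lie within $(C\epsilon)^j$ of a subspace of dimension at most $j^{4L}$, for every $j\ge1$. Their mixture therefore has entropy $O(\epsilon)$. The same argument applies in $\mathcal F$. It thus suffices to prove that $I_N(Y:A)\to I(Y:\mathcal M_A)$ for a fixed set of cells.

Purify the ensemble by adding a reference space $R$ of square-integrable functions of the ensemble label. At finite $N$, purity gives

$$I_N(Y:A)+I_N(Y:RB)=2S_N(Y), \tag{21}$$

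and $S_N(Y)\to S(Y)$.

Apply (i) to the two limiting mutual informations. As test operators, take finite sums of Weyl operators supported inside $A$, or inside $B$, tensored with finite-rank operators or the identity on the auxiliary spaces. Replacing each $W_\alpha$ by $U_\alpha$ gives admissible test operators at finite $N$. By (7) and (8), all the expectation values in (i) converge. Hence

$$\liminf I_N(Y:A)\ge I(Y:\mathcal M_A),\qquad \liminf I_N(Y:RB)\ge I(Y:R\mathcal M_B). \tag{22}$$

It remains to see that no information is lost in the limit. Let $A_-$ be a slightly smaller arc than $A$, with complement $B_+$. The split property provides a type I factor $\mathcal N$ with $\mathcal M_{A_-}\subset\mathcal N\subset\mathcal M_A$. Haag duality gives $\mathcal N'\subset\mathcal M_{B_+}$. The identity (21) holds for the tensor factors $\mathcal N$ and $\mathcal N'$. By monotonicity,

$$I(Y:\mathcal M_A)+I(Y:R\mathcal M_{B_+})\ge2S(Y).$$

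The arc $B_+$ is the image of $B$ under a Möbius transformation close to the identity. Replacing $B_+$ by $B$ thus amounts to a small change of the state in norm. By (ii), the inequality also holds with $B$ in place of $B_+$. Together with (21) and (22), this forces $I_N(Y:A)\to I(Y:\mathcal M_A)$. Therefore $\chi_N\to\chi$ for both ensembles.

Finally, we evaluate $\chi^{\rm II}-\chi^{\rm I}$ in the CFT. Apply (iii) with the vacuum as $\psi$, and with $q_\pm$ now denoting the limiting weights. Coherent states have finite relative entropy and both Holevo quantities are finite, so every term is finite. The terms containing the common mean cancel, leaving

$$\chi^{\rm II}-\chi^{\rm I}=\int(q_+-q_-)\,S(W_\alpha1\|0)\,d\alpha-\int q_0\,S(W_\alpha\Upsilon\|0)\,d\alpha . \tag{23}$$

Conjugation by $W_\alpha$ preserves $\mathcal M_A$, and it adds to $K$ a linear field and a constant. Equivalently, the Connes cocycle of a coherent state relative to the vacuum is a Weyl operator up to a phase [21]. Differentiating the chain rule for cocycles gives, for a polynomial state $G$,

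$$S(W_\alpha G\|0)-S(G\|0)=\langle K\rangle_{W_\alpha G}-\langle K\rangle_G .$$

Thus $S(W_\alpha1\|0)=\langle K\rangle_{W_\alpha1}$ and $S(W_\alpha\Upsilon\|0)=\langle K\rangle_{W_\alpha\Upsilon}-s_\Upsilon$. In (23), the expectation values of $K$ cancel by (19), and only $s_\Upsilon$ remains. With (20) we conclude that

$$\boxed{\ \lim_{N\to\infty}\big(S_1^{\rm exc}-S_1^{\rm gs}\big)=2(|\mu|+|\nu|)(1-\pi x\cot\pi x)-S(\Upsilon\|0)\ } \tag{24}$$

The limits (17) and (24) are our main results. They hold for every $g>0$, every $0<x<1$ and every eigenstate (1), with $n\ge2$ any integer in (17). The right side of (24) is finite. Both results also hold for CS fermions, whose wave functions agree with the bosonic ones on ordered configurations up to one-particle phases.

**Excitations in the CS model.** For $\mu=\nu=\emptyset$, the state is a boost of the ground state and corresponds to a vertex operator. Its excess entropy vanishes, in agreement with [2].

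The first nontrivial case is $\mu=(1)$, $\nu=\emptyset$. The wave function is $(\sum_iz_i)\Psi_0$, and $\Upsilon=i\partial\phi$ is the current. The amplitude (3) was evaluated in closed form in [5]. Equation (17) then gives, at every coupling,

$$\lim_{N\to\infty}\frac{{\rm tr}\,\rho^n}{{\rm tr}\,\rho_0^n}=\prod_{j=1}^n\Big[1-\frac{(n-2j+1)^2}{n^2}\sin^2\pi x\Big].$$

For $n=2$ this is the curve that was compared with $XXZ$ data in [2]. The limit (24) is likewise independent of $g$. Its closed form, obtained in [5] by continuation in $n$ and not rederived here, is

$$-2\Big[\ln(2\sin\pi x)+\psi\Big(\frac1{2\sin\pi x}\Big)+\sin\pi x\Big],$$

where $\psi$ is the digamma function.

From level two on, the CFT state depends on the interaction. The partitions $(2)$ and $(1,1)$ select

$$(\sqrt g\,a_{-1}^2+a_{-2})|0\rangle\qquad\text{and}\qquad(a_{-1}^2-\sqrt g\,a_{-2})|0\rangle .$$

These are descendant states, and (17) and (24) apply to them without change.

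Two general properties follow from (2). First, the limiting excess entropies are sums of a contribution from $\mu$ and one from $\nu$, because the two chiralities decouple. Second, they are invariant under $g\to1/g$ combined with transposition of both partitions. Indeed, Jack duality [11] acts on (2) as $a_{-k}\to(-1)^{k-1}a_{-k}$, and likewise on $\bar a_{-k}$. This is a change of sign of the boson followed by a rotation through $\pi$, and neither operation affects the entropies.

In summary, we have derived the CFT law for the entanglement of low-energy excitations from the microscopic wave functions of an interacting model. The derivation includes descendants, all integer Rényi indices and the von Neumann entropy.

Three cases remain outside the proof: non-integer Rényi indices, the comparison of states with different particle numbers, and lattice models such as the $XXZ$ chain. The von Neumann argument uses the CS wave function only through the approximate Weyl algebra (7)–(8) and the Schmidt bound (10). It should therefore extend to other continuum gases once those estimates are available.
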